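\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb R}\def\N{\mathbb N}\def\Z{\mathbb Z}
\def\P{\mathbb P}\def\E{\mathbb E}\def\br{{\bf r}}
\def\cR{\mathcal R}\def\cC{\mathcal C}\def\cV{\mathcal V}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Collatz-Wielandt bounds, spectral radii, and the extinction threshold
for homogeneous maps on periodic and random habitats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $B$ be a homogeneous order-preserving map that describes a population on an
unbounded periodic or stationary ergodic habitat of any dimension. Without
additivity, convexity, or compactness, we show that the growth rate of a localized
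population at each velocity is a Legendre transform of logarithmic upper
Collatz-Wielandt bounds. This yields formulas for the lower Collatz-Wielandt bound,
the orbital spectral radius, the extinction threshold, and the spreading set.
The threshold can be strictly smaller than the cone spectral radius. For irreducible
maps of bounded range on a lattice, we construct enough eigenvectors to determine
the growth rates. We also show that the lower and upper Collatz-Wielandt bounds
agree for every exponential weight in dimension one, but not in dimension two.
As an application, we prove a formula for the speed of two-sex invasions.
\end{abstract}

\section{Introduction: concepts and results}

A population with two sexes typically has no linear approximation at the extinction
state, because mating is homogeneous but not additive. Thieme \cite{Thi} compares
several numbers that can replace the spectral radius in this situation, and he
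proposes such a number as the threshold between extinction and persistence.
Under compactness or order-boundedness hypotheses, the cone spectral radius does
this job \cite{JT,Thi24}.

A population that is introduced locally into an unbounded habitat falls outside
that theory. We will see that the numbers compared in \cite{Thi} then have different
values and different meanings, and we will compute them.

\subsection{Homogeneous maps and their spectral radii}

Let $X_+$ be the cone of an ordered normed vector space. Let $B:X_+\to X_+$ be
bounded, order-preserving, and homogeneous: $B(\alpha x)=\alpha B(x)$ for
$\alpha\ge0$. We use the terminology of \cite{Thi}. The {\em lower Collatz-Wielandt
bound}, the {\em Collatz-Wielandt radius}, the {\em orbital spectral radius}, and
the {\em cone spectral radius} are
\begin{align*}
cw(B)&=\sup\{\lambda\ge 0;\ Bx\ge\lambda x\text{ for some }x\in X_+\setminus\{0\}\},\\
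\br_{cw}(B)&=\sup_{n\in\N}cw(B^n)^{1/n},\\
\br_o(B)&=\sup_{x\in X_+}\limsup_{n\to\infty}\|B^nx\|^{1/n},\\
\br_+(B)&=\lim_{n\to\infty}\sup\{\|B^nx\|^{1/n};\ x\in X_+,\ \|x\|\le1\}.
\end{align*}
They satisfy $cw(B)\le\br_{cw}(B)\le\br_o(B)\le\br_+(B)$, with equality throughout
if $B$ is compact and continuous. See \cite{Thi}, and \cite{AGN,Gri,ZZ} for related
results.

\subsection{Habitats}

The habitat is $E=\R^d$ with Lebesgue measure or $E=\Z^d$ with counting measure.
Let $S$ be a finite set of types, such as sexes and stages, and let $M_+$ be the set
of equivalence classes of measurable functions $x:E\times S\to[0,\infty]$. For
$j\in\Z^d$, let $Q_j=E\cap(j+[0,1)^d)$ and let $u_j$ be the indicator function of
$Q_j\times S$. We measure the population in the cell $Q_j$ by
\begin{gather*}
[x]_j=\sup\{\alpha\ge0;\ \alpha u_j\le x\},\\
\rho_j(x)=\int_{Q_j}\min_s x(y,s)\,dy,\qquad
\sigma_j(x)=\int_{Q_j}\max_s x(y,s)\,dy.
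\end{gather*}
So $[x]_j\le\rho_j(x)\le\sigma_j(x)$. If the types are the two sexes, $\rho_j$ counts
potential couples. We set $(T_jx)(y,s)=x(y-j,s)$ and $e_p(y,s)=e^{-p\cdot y}$ for
$p\in\R^d$. The norm $\|\cdot\|$ is the supremum norm.

Let $(\Omega,\P)$ be a complete standard probability space with an ergodic
measure-preserving action $(\tau_j)$ of $\Z^d$. For each $\omega\in\Omega$, let
$B=B_\omega:M_+\to M_+$ be homogeneous and order-preserving, with
\[
B_{\tau_j\omega}=T_{-j}B_\omega T_j,\qquad j\in\Z^d.
\]
We suppose that $B_\omega(x_\omega)$ is jointly measurable in $(\omega,y)$ whenever
$x_\omega$ is. The habitat is called {\em periodic} if $\Omega$ is a single point.

The following assumptions are in force throughout. All constants are independent
of $\omega$.
\begin{itemize}
\item[(A1)] If $x_k\uparrow x$, then $Bx_k\uparrow Bx$.
\item[(A2)] There are $C\ge1$ and $p_0>0$ with $Be_p\le Ce_p$ for $|p|\le p_0$.
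\item[(A3)] There are $\nu\in\N$ and $c>0$ with $[B^\nu x]_0\ge c\rho_0(x)$ for all
$x\in M_+$.
\item[(A4)] There is a closed convex set $K\subseteq\R^d$, whose interior $\breve K$
contains $0$, with two properties.
\begin{itemize}
\item[(i)] For open $U\subseteq\R^d$, the values of $Bx$ on $U$ depend only on the
values of $x$ on $U-K$.
\item[(ii)] For compact $L\subseteq\breve K$ and all sufficiently large $n$, we have
$\inf_\omega[B^nu_0]_j>0$ for all $j\in nL\cap\Z^d$.
\end{itemize}
\end{itemize}
Thus $K$ is the set of feasible velocities. The choice $K=\R^d$ makes (i) void and
covers strictly positive dispersal kernels. Assumption (A3) says that couples have
descendants of all types. It does not ask this of one sex alone. Some results need
the stronger irreducibility assumption
\begin{itemize}
\item[(I)] $[B^\nu x]_0\ge c\,\sigma_0(x)$ and
$c\,\|B^\nu x\|\le\sup_j\sigma_j(x)$ for all $x\in M_+$.
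\end{itemize}

From now on,
\[
X_+=\{x\in M_+;\ x\le\alpha B^nu_0\text{ for some }\alpha>0,\ n\in\N\}.
\]
By (A4), this is a $B$-invariant cone that contains all bounded functions in $M_+$
of bounded support. It contains no others if $K$ is bounded. We call $x\in X_+$ a
{\em founder population} if $\rho_j(x)>0$ for some $j$.

\subsection{Upper Collatz-Wielandt bounds and the growth function}

\begin{definition}
A function $v\in M_+$ has {\em decay rate} $p\in\R^d$ if $0<[v]_j<\infty$ for all $j$
and $\ln[v]_j=-p\cdot j+o(|j|)$ as $|j|\to\infty$. It is an {\em upper eigenvector}
for $\lambda>0$ if $Bv\le\lambda v$. With $\inf\emptyset=\infty$, we set
\[
CW_p=\inf\{\lambda>0;\ Bv\le\lambda v\text{ for some $v$ with decay rate }p\},
\qquad H(p)=\ln CW_p .
\]
\end{definition}

This is the upper Collatz-Wielandt bound of \cite{Thi} with respect to $e_p$, except
that comparability with $e_p$ has been relaxed. Some components of $v$ may be
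infinite, which matters in Section \ref{sec:model}. The function $H$ need not be
convex. Here is our main result.

\begin{theorem}\label{th:main}
There is a nonrandom, concave, upper semicontinuous function
$\Lambda:\R^d\to[-\infty,\infty)$ that is finite on $\breve K$, equals $-\infty$
outside $K$, and tends to $-\infty$ at infinity, such that the following hold almost
surely.
\begin{itemize}
\item[(a)] For all $\xi\in\R^d$,
\begin{equation}\label{eq:main}
\Lambda(\xi)=\inf_{p\in\R^d}\big(H(p)-p\cdot\xi\big).
\end{equation}
\item[(b)] If $x$ is a founder population and $j_n/n\to\xi\in\breve K$, then
\[
\lim_{n\to\infty}\frac1n\ln[B^nx]_{j_n}
=\lim_{n\to\infty}\frac1n\ln\rho_{j_n}(B^nx)=\Lambda(\xi).
\]
\item[(c)] If $x\in X_+$ and $Z\subseteq\R^d$ is closed, then
\[
\limsup_{n\to\infty}\frac1n\ln\sum_{j\in nZ}\rho_j(B^nx)\le\sup_Z\Lambda .
\]
\end{itemize}
\end{theorem}

The total number of couples therefore grows with the factor $\cR=e^{\max\Lambda}$.
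By \eqref{eq:main}, $\ln\cR$ is the value at $0$ of the closed convex envelope of $H$.
Since $H$ is finite near $0$, Carath\'eodory's theorem \cite[Cor.17.1.5]{Roc} gives
\begin{equation}\label{eq:R}
\cR=\inf\Big\{\prod_{i=0}^d(CW_{p_i})^{t_i};\
t_i\ge0,\ \sum_{i=0}^d t_i=1,\ \sum_{i=0}^d t_ip_i=0\Big\}.
\end{equation}

\subsection{Comparison of the spectral radii}

In a periodic habitat, $CW_p$ can be computed on one cell.

\begin{proposition}\label{pr:per}
If the habitat is periodic, $CW_p$ is the infimum of those $\lambda$ for which
$B(e_pw)\le\lambda e_pw$ has a $\Z^d$-periodic solution $w\in M_+$ with
$0<[w]_0<\infty$.
\end{proposition}

\begin{theorem}\label{th:radii}
Assume {\rm(I)} and consider $B$ on $X_+$. Almost surely,
\[
cw(B)=\br_{cw}(B)=\inf_pCW_p,\qquad \br_o(B)=\cR,\qquad \br_+(B)\ge CW_0 .
\]
If the habitat is periodic, $\br_+(B)=CW_0$.
\end{theorem}

For a periodic habitat, the logarithms of $cw(B)$, $\br_o(B)$, and $\br_+(B)$ are thus
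the infimum of $H$, the value at $0$ of its convex envelope, and $H(0)$. Every triple
$0<cw(B)\le\br_o(B)\le\br_+(B)$ occurs in a simple two-sex model (Example
\ref{ex:three}).

\subsection{Extinction and spread}

We now admit density dependence. Call $(x_n)$ a {\em regulated orbit} if it is a
norm-bounded sequence of founder populations such that $x_{n+1}\le Bx_n$ for all $n$
and, for each $\epsilon\in(0,1)$, there is some $\delta>0$ with
\begin{equation}\label{eq:reg}
x_{n+1}\ge(1-\epsilon)B(x_n\wedge\delta)\qquad\text{for all large }n.
\end{equation}
The recursion that generates $(x_n)$ need not preserve order.

\begin{theorem}\label{th:spread}
Almost surely, every regulated orbit has these properties.
\begin{itemize}
\item[(a)] If $j_n/n\to\xi\in\breve K$, then
$\frac1n\ln[x_n]_{j_n}\to\min\{0,\Lambda(\xi)\}$.
\item[(b)] If $\cR<1$, then $\sum_j\rho_j(x_n)\to0$ exponentially fast.
\item[(c)] If $\cR>1$, then $\|x_n\|\not\to0$, and
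\[
W=\{\xi\in\R^d;\ p\cdot\xi\le H(p)\text{ for all }p\in\R^d\}
\]
is a nonrandom compact convex set with interior $\breve W\ne\emptyset$. For every
closed $Z$ disjoint from $W$, $\sum_{j\in nZ}\rho_j(x_n)\to0$ exponentially fast.
\item[(d)] Let $\cR>1$. Assume that the habitat is periodic or, more generally, that
$\inf_\omega[B^Nu_0]_z>1$ for some $N\in\N$ and $z\in\Z^d$. Then there is some
$\delta_0>0$ such that
$\liminf_{n}\min_{j\in nL}[x_n]_j\ge\delta_0$ for every compact $L\subseteq\breve W$.
\end{itemize}
\end{theorem}

Under (I), then, $\br_o(B)$ decides whether an introduced population survives, and
$cw(B)=e^{\Lambda(0)}$ decides whether it decays exponentially at a fixed location.
The inequality $\br_+(B)>1$ does not prevent extinction. We do not treat the critical
case $\cR=1$.

\subsection{Eigenvectors and lower Collatz-Wielandt bounds}

For the last two theorems, we assume
\begin{itemize}
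\item[(L)] $E=\Z^d$, $K$ is bounded, and (I) holds.
\end{itemize}
Define $cw_p=\sup\{\lambda\ge0;\ Bv\ge\lambda v\text{ for some $v$ with }0<v\le e_p\}$,
where $0<v$ is meant at every point. Then (Lemma \ref{le:tilt}), pointwise,
\begin{equation}\label{eq:incl}
cw_p\le\liminf_{n\to\infty}(B^ne_p)^{1/n}\le\limsup_{n\to\infty}(B^ne_p)^{1/n}\le CW_p .
\end{equation}
The next result is a Krein-Rutman theorem for random habitats.

\begin{theorem}\label{th:eigen}
Assume {\rm(L)}. For each $\lambda>cw(B)$ there is a nonrandom compact convex set
$P_\lambda\ne\emptyset$ that is almost surely the closed convex hull of the decay rates
of the solutions of $Bv\le\lambda v$, and also of those of $Bv=\lambda v$.

If $Bv=\lambda v$ and $v$ has decay rate $p$, then $cw_p=CW_p=\lambda$. Almost surely,
\eqref{eq:main} remains true if the infimum is restricted to the decay rates of
eigenvectors.
\end{theorem}

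\begin{theorem}\label{th:one}
Assume {\rm(L)} and $d=1$. Almost surely, equality holds throughout \eqref{eq:incl} for
all $p\in\R$, and the common value is nonrandom.
\end{theorem}

Theorem \ref{th:one} is false for $d=2$ (Example \ref{ex:two}).

\subsection{Earlier work}

For linear $B$, formulas like \eqref{eq:main} go back to Cram\'er's theorem on large
deviations. They govern spreading speeds \cite{GF,W82,Lui,W02,BN}; see \cite{Var} for
large deviations in random environments. Weinberger \cite{W82,W02} also obtains
spreading sets for general order-preserving recursions in periodic habitats, but
evaluates them by comparison with linear maps. For a two-sex model on the line,
Miller, Shaw, Inouye, and Neubert \cite{MSIN} derived a speed formula by a formal
argument and tested it by simulation. We know of no earlier proof of it.

Taking logarithms turns $B$ into a discrete analogue of a Hamilton-Jacobi equation,
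and \eqref{eq:main} into an analogue of Hopf's formula \cite{BE}. Convex Hamiltonians in
random media have homogenized limits that are given by formulas of Collatz-Wielandt
type \cite{KRV,LS,AS}. Mating destroys this convexity, and Ziliotto \cite{Zil} has shown
that nonconvex equations need not homogenize. It is known that point sources still
lead to subadditive processes (cf.\ \cite{AC}), so the existence of the limit in Theorem
\ref{th:main}(b) follows standard lines. The new point is its identification by
\eqref{eq:main}, which holds even where homogenization fails.

Eigenvectors with a decay rate correspond to correctors. Cardaliaguet and Souganidis
\cite{CS} construct correctors at extreme points of convexified sublevel sets,
{\em assuming} that homogenization holds. The use of extreme points also appears in
first-passage percolation \cite{DH}. Theorem \ref{th:eigen} needs no homogenization
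assumption. Counterparts of Theorem \ref{th:one} for scalar differential equations of
first and second order are in \cite{ATY,Gao,DKY}. We share with these papers the idea
of joining solutions with different slopes. With several types and long jumps, there
is no scalar ordinary differential equation to rely on, and we use an obstacle
problem instead.

\section{Superadditive processes}\label{sec:super}

Let $\Z^D$ act ergodically on $(\Omega,\P)$. Let $\cC\subseteq\R^D$ be nonempty, open,
and convex, with $t\cC=\cC$ for $t>0$. We consider random variables
$a(g,g')\in[-\infty,\infty)$, $g,g'\in\Z^D$, with these properties.
\begin{itemize}
\item[(S1)] $a_{\tau_h\omega}(g,g')=a_\omega(g+h,g'+h)$, $a(g,g)=0$, and
$a(g,g'')\ge a(g,g')+a(g',g'')$.
\item[(S2)] $a(g,g')\le C|g'-g|$ with a constant $C$.
\item[(S3)] For compact $L\subseteq\cC$ there is a constant $C_L$ such that
$a(g,g')\ge-C_Lt$ whenever $t\ge C_L$ and $g'-g\in tL$.
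\end{itemize}
The ergodic theorems and maximal inequalities that we use can be found in \cite{Kre}.

\begin{lemma}\label{le:gaps}
If $\P(A)>0$, then almost surely the distance from $g$ to $\{g';\ \tau_{g'}\omega\in A\}$
is $o(|g|)$.
\end{lemma}

\begin{proof}
By the multiparameter ergodic theorem, this set meets $nQ$ for all large $n$,
for each nondegenerate box $Q$ with rational vertices.
\end{proof}

The next result uses a standard argument with Egorov's theorem (cf.\ \cite{AS}).

\begin{proposition}\label{pr:shape}
There is a nonrandom concave homogeneous function $\Phi:\cC\to\R$ such that, almost
surely, $a(g_n,g_n')/t_n\to\Phi(\gamma)$ whenever $t_n\to\infty$, $g_n=O(t_n)$, and
$(g_n'-g_n)/t_n\to\gamma\in\cC$.
\end{proposition}

\begin{proof}
Call $h\in\cC\cap\Z^D$ {\em long} if $a(0,h)$ is bounded below on $\Omega$. By (S3), every
rational point of $\cC$ has a long multiple. For long $h$, Kingman's theorem gives a
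$\tau_h$-invariant limit $\Phi(h,\omega)$ of $a(0,kh)/k$, almost surely and in $L^1$. Given
$g\in\Z^D$, fix $l$ large. By (S3), the first and last terms on the right of
\[
a(g,g+(k+l)h)\ge a(g,lh)+a(lh,kh)+a(kh,g+(k+l)h)
\]
are bounded below uniformly in $k$. So $\Phi(h,\tau_g\omega)\ge\Phi(h,\omega)$ for all $g$,
and $\Phi(h)$ is constant by ergodicity. Taking expectations shows that $\Phi$ is
superadditive. Its homogeneous extension to the rational points of $\cC$ is concave
and, by (S2) and (S3), locally bounded. So it extends to a continuous concave function
on $\cC$.

By Egorov's theorem, $a(0,kh)/k$ converges uniformly on a set $A_h$ of positive
probability. Fix $\omega$ such that Lemma \ref{le:gaps} holds for all $A_h$, and take
sequences as in the statement. Let $L\subseteq\cC$ be a compact neighborhood of $\gamma$
and $\eta>0$ be small. Choose a rational $\gamma'\ne0$ with $|\gamma'-\gamma|\le\eta^2$ and a
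long multiple $h$ of $\gamma'$. There are points $b_n$ with $\tau_{b_n}\omega\in A_h$ and
$b_n'\in b_n+\N h$ such that
\[
b_n=g_n+\eta t_n\gamma+o(t_n),\qquad b_n'-b_n=(1-2\eta)t_n\gamma'+O(1).
\]
Both $b_n-g_n$ and $g_n'-b_n'$ eventually lie in $\eta t_nL$. Hence
\[
\liminf_n a(g_n,g_n')/t_n\ge(1-2\eta)\Phi(\gamma')-2C_L\eta .
\]
If we replace $\eta$ by $-\eta$ in the choice of $b_n$ and $b_n'$, we obtain
$a(b_n,b_n')\ge a(g_n,g_n')-2C_L\eta t_n$. So the limit superior is at most
$(1+2\eta)\Phi(\gamma')+2C_L\eta$. Let $\eta\to0$.
\end{proof}

The following lemma is a two-sided variant of the good times of Karlsson and Margulis
\cite{KM} and Gou\"ezel and Karlsson \cite{GK}.

\begin{lemma}\label{le:times}
Let $b(k,l)$, $k\le l$ in $\Z$, be stationary and superadditive, with
$|b(k,l)|\le C(l-k)$ and $b(0,l)/l\to0$ almost surely. There is a nonrandom function
$\phi(M)=o(M)$ such that, with probability at least $1/2$, for every $R\in\N$ some $k>R$
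satisfies
\begin{equation}\label{eq:times}
\begin{split}
b(-k,0)-b(-k,-M)&\le\phi(M),\\
b(-k,M)-b(-k,0)&\le\phi(M),
\end{split}
\qquad 0\le M\le R.
\end{equation}
\end{lemma}

\begin{proof}
Set $s_k=b(0,k)$ for $k\ge0$ and $s_k=0$ for $k<0$. Then $\E|s_k|=o(k)$. By
superadditivity, $\E s_k\le0$ and $s_l\ge s_k-C(l-k)$ for $k\le l$.

For each $\epsilon\in\{2^{-1},2^{-2},\dots\}$ choose $N=N_\epsilon$ with
$\E|s_k|\le\epsilon^2N/16$ for $k\le N$. Set $d_k=s_k-s_{k-N}$ for $k\ge1$. Since
$d_k\ge b((k-N)^+,k)$, we have $\E d_k^-\le\epsilon^2N/16$. The sum $\sum_{k=1}^{4R}d_k$
telescopes to a sum of terms $s_k$ and so has nonpositive expectation. Therefore
\[
\E\sum_{k=1}^{4R}d_k^+\le R\epsilon^2N/4 .
\]
Call $k\in[1,4R]$ {\em $\epsilon$-bad} if it is the first or last term of a progression in
$[1,4R]$ with step $N$ over which the average of $d^+$ exceeds $\epsilon N$. By the one-sided
maximal inequality in each residue class, there are at most
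$2(\epsilon N)^{-1}\sum d_k^+$ such $k$. So their expected number is at most $R\epsilon/2$.
Summing over $\epsilon$, we find some $k\in(R,2R]$ which, with probability at least $1/2$,
is not $\epsilon$-bad for any $\epsilon$.

On this event, let $1\le M\le R$ and $q=\lceil M/N\rceil$. Then
\[
s_k-s_{k-M}\le s_k-s_{k-qN}+CN\le\epsilon M+(C+1)N.
\]
If $k+qN\le4R$, then likewise $s_{k+M}-s_k\le s_{k+qN}-s_k+CN\le\epsilon M+(C+2)N$.
Otherwise $N>R$, and $s_{k+M}-s_k\le5CR\le5CN$. Set
\[
\phi(M)=\inf_\epsilon\big(\epsilon M+(5C+2)N_\epsilon\big)=o(M).
\]
By stationarity, the event that \eqref{eq:times} holds for some $k>R$ has probability at
least $1/2$. These events decrease with $R$.
\end{proof}

Proposition \ref{pr:shape} has an error that is small compared with the distance from
the source. The key step is to make the error independent of that distance.

\begin{proposition}\label{pr:flat}
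Let $\Phi$ be differentiable at $\gamma\in\cC\setminus\{0\}$ with derivative $\ell$. There are
a nondecreasing function $\chi(t)=o(t)$ and an event $A$ of positive probability with
this property. For $\omega\in A$ and $R\in\N$, there is some $g'\in\Z^D$, within distance
$\sqrt D$ of $\{-t\gamma;\ t>R\}$, such that $a(g',0)$ is finite and
\[
|a(g',g)-a(g',0)-\ell(g)|\le\chi(|g|),\qquad |g|\le R .
\]
\end{proposition}

\begin{proof}
After replacing $\gamma$ by a large multiple, we can assume by (S3) that all lattice
points within distance $\sqrt D$ of $\gamma$ are long. Let $\theta$ be uniformly distributed
on $[0,1)^D$ and independent of $\omega$. Set
\[
g_k=\lfloor k\gamma+\theta\rfloor,\qquad b(k,l)=a(g_k,g_l)-(l-k)\ell(\gamma),
\]
with integer parts taken in each coordinate. Then $g_0=0$, and $b$ is stationary under
the measure-preserving map
$(\omega,\theta)\mapsto(\tau_{g_1}\omega,\gamma+\theta-g_1)$. Since $\ell(\gamma)=\Phi(\gamma)$,
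Proposition \ref{pr:shape} shows that Lemma \ref{le:times} applies. Define
\begin{align*}
\psi_-(g)&=\inf_{M\in\N}\big(\phi(M)+\ell(M\gamma+g)-a(g_{-M},g)\big),\\
\psi_+(g)&=\inf_{M\in\N}\big(\phi(M)+\ell(M\gamma-g)-a(g,g_M)\big).
\end{align*}
By (S3), $\psi_\pm(g)<\infty$. For small $\eta>0$, the choice $M=\lceil|g|/\eta\rceil$ and
Proposition \ref{pr:shape} give, almost surely,
\[
\limsup_{|g|\to\infty}\frac{\psi_\pm(g)}{|g|}
\le\max_{|e|=1}\frac{\ell(\gamma+\eta e)-\Phi(\gamma+\eta e)}{\eta}.
\]
The right-hand side tends to $0$ with $\eta$. By Egorov's theorem, there is a nonrandom
nondecreasing $\chi(t)=o(t)$ such that, with probability greater than $1/2$,
$\psi_\pm(g)<\chi(|g|)$ for all $g$.

With positive probability, this event and the event of Lemma \ref{le:times} both occur.
Given $R$, choose for each $|g|\le R$ values of $M$ that witness
$\psi_\pm(g)<\chi(|g|)$. Then choose $k>R$ such that \eqref{eq:times} holds for all these
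values, and set $g'=g_{-k}$. With the respective values of $M$,
\begin{align*}
a(g',g)&\ge a(g',g_{-M})+a(g_{-M},g)\ge a(g',0)+\ell(g)-\chi(|g|),\\
a(g',g)&\le a(g',g_M)-a(g,g_M)\le a(g',0)+\ell(g)+\chi(|g|).
\end{align*}
The asserted property is measurable and does not involve $\theta$. So it has positive
$\P$-probability.
\end{proof}

\section{The growth function}\label{sec:growth}

Homogeneity, monotonicity, and (A3) give
\begin{equation}\label{eq:basic}
[B^nx]_j\ge[x]_i\,[B^nu_i]_j,\qquad [x]_j\le\rho_j(x)\le c^{-1}[B^\nu x]_j .
\end{equation}
By (A1) and Fatou's lemma,
\begin{equation}\label{eq:fatou}
B(\liminf_k x_k)\le\liminf_k Bx_k,\qquad
\rho_j(\liminf_k x_k)\le\liminf_k\rho_j(x_k).
\end{equation}

We apply Section \ref{sec:super} with $D=1+d$, letting the first coordinate (time) act
trivially on $\Omega$. Set $\cC=\{(t,z);\ t>0,\ z/t\in\breve K\}$ and
\begin{equation}\label{eq:a}
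a((t,i),(t',j))=\ln[B^{t'-t}u_i]_j\quad\text{for }t'\ge t,
\end{equation}
with $a=-\infty$ for $t'<t$. Then (S1) follows from \eqref{eq:basic} and (S2) from (A2).

To check (S3), let $L\subseteq\breve K$ be compact and $L'\subseteq\breve K$ be a compact
neighborhood of $L$. Fix a large $n_1$. If $n\ge n_1$ and $j\in nL$, cut the segment from
$(0,0)$ to $(n,j)$ into pieces with integer durations in $[n_1,2n_1)$, and round the
endpoints to the lattice. All pieces then have velocities in $L'$. There are finitely
many possible pieces up to translation, and $a$ is bounded below on each by (A4).
Now (S3) follows from superadditivity.

\begin{proof}[Proof of Theorem \ref{th:main}]
Set $\Lambda_0(\xi)=\Phi(1,\xi)$ for $\xi\in\breve K$. For the moment, let $\Lambda$ denote the
right-hand side of \eqref{eq:main}. Assumption (A2) gives
$\Lambda(\xi)\le\ln C-p_0|\xi|$.

{\em Step 1: the limits.}
A founder population satisfies $B^\nu x\ge\alpha u_i$ and $x\le\alpha'B^Nu_0$ for some
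$\alpha,\alpha'>0$, $i$, and $N$. By \eqref{eq:basic} and Proposition \ref{pr:shape},
part (b) holds with $\Lambda_0$ in place of $\Lambda$.

{\em Step 2: $\Lambda_0\le\Lambda$.}
Let $Bv\le\lambda v$, where $v$ has decay rate $p$. Every $x\in X_+$ is bounded by a
multiple of $v$. So, with some $\alpha>0$,
\begin{equation}\label{eq:upper}
\rho_j(B^nx)\le\alpha\lambda^n[v]_j=\alpha\lambda^ne^{-p\cdot j+o(|j|)} .
\end{equation}
Hence $\Lambda_0(\xi)\le\ln\lambda-p\cdot\xi$.

{\em Step 3: construction of upper eigenvectors.}
Let $\Lambda_0$ be differentiable at $\xi$. The derivative of $\Phi$ at $(1,\xi)$ has the form
$\ell(t,z)=ht-p\cdot z$ with $h-p\cdot\xi=\Lambda_0(\xi)$. Take $A$ and $\chi$ from Proposition
\ref{pr:flat}, and let $\omega\in A$. Let $g_R'=(-t_R,i_R)$ be the corresponding points;
then $t_R\to\infty$. For $n\ge-t_R$, define
\[
x_n^R=e^{-a(g_R',0)}B^{n+t_R}u_{i_R}.
\]
For each $(n,j)\in\Z^{1+d}$ and all large $R$,
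\[
\big|\ln[x_n^R]_j-hn+p\cdot j\big|\le\chi(|n|+|j|).
\]
Set $v_n=\liminf_Rx_n^R$ for $n\in\Z$. By \eqref{eq:basic} and \eqref{eq:fatou},
$Bv_n\le v_{n+1}$ and
\[
[v_n]_j\ge e^{hn-p\cdot j-\chi(|n|+|j|)},\qquad
\rho_j(v_0)\le c^{-1}e^{h\nu-p\cdot j+\chi(\nu+|j|)} .
\]
For $\lambda>e^h$, let $v=\inf_{n\ge0}\lambda^nv_{-n}$. Then
$Bv\le\inf_{n\ge1}\lambda^nv_{1-n}=\lambda v$. Further $[v]_j\le\rho_j(v_0)$ and
\[
\ln[v]_j+p\cdot j\ge\inf_{n\ge0}\big((\ln\lambda-h)n-\chi(n+|j|)\big).
\]
This infimum is finite and $o(|j|)$ because $\chi(t)=o(t)$. So $v$ has decay rate $p$, and
$H(p)\le h$ on $A$. The value $H(p)$ is constant along $\tau$-orbits, and almost every
orbit meets $A$. Thus $\Lambda(\xi)\le\Lambda_0(\xi)$ almost surely.

Apply this to a countable dense set of points of differentiability of $\Lambda_0$. Both
functions are concave and finite on $\breve K$, hence continuous there. So
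$\Lambda=\Lambda_0$ on $\breve K$ almost surely.

{\em Step 4: the remaining velocities.}
Let $h_K(q)=\sup_{z\in K}q\cdot z$. Applying (A4)(i) to small balls gives
$Be_q\le Ce^{h_K(q)}e_q$, so $H(q)\le\ln C+h_K(q)$. By separation, $\Lambda=-\infty$ outside
$K$. On the boundary of $K$, concavity and upper semicontinuity give
$\Lambda(\xi)=\lim_{t\uparrow1}\Lambda_0(t\xi)$. So $\Lambda$ is nonrandom, and (a) and (b)
are proved.

{\em Step 5: part (c).}
By (A2), $x\le\alpha e_p$ for some $\alpha$ and all $|p|\le p_0$. Hence
$\rho_j(B^nx)\le\alpha'C^ne^{-p_0|j|}$. Let $\beta>\sup_Z\Lambda$. If $R$ is large, the cells
with $|j|>Rn$ contribute $O(e^{\beta n})$. For each $\xi\in Z$ with $|\xi|\le R$, we can
choose $p$, $\lambda$, and $v$ in \eqref{eq:upper} with $\ln\lambda-p\cdot\xi<\beta$. Then
$\rho_j(B^nx)\le e^{\beta n}$ for large $n$ and $j/n$ in a neighborhood of $\xi$. Finitely
many such neighborhoods suffice, and there are only $O(n^d)$ cells with $|j|\le Rn$.
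\end{proof}

\section{Periodic habitats and the spectral radii}

\begin{proof}[Proof of Proposition \ref{pr:per}]
Any $e_pw$ as in the statement has decay rate $p$. Conversely, let $Bv\le\lambda v$, where
$v$ has decay rate $p$. For $k\in\N$, the function $\ln[v]_j+p\cdot j+|j|/k$ attains its
minimum at some $j_k$. The upper eigenvectors $v_k=T_{-j_k}v/[v]_{j_k}$ satisfy
\[
[v_k]_j\ge e^{-p\cdot j-|j|/k},\qquad\rho_0(v_k)\le\lambda^\nu/c .
\]
By \eqref{eq:fatou}, $v'=\liminf_kv_k$ is an upper eigenvector for $\lambda$ with
$[v']_j\ge e^{-p\cdot j}$ and $[v']_0<\infty$. The same is true of
$v''=\inf_{i\in\Z^d}e^{-p\cdot i}T_iv'$. Since $T_iv''=e^{p\cdot i}v''$, the function $v''/e_p$
is periodic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:radii}]
Let $Bv\le\mu v$, where $v$ has a decay rate. By (I), $v$ is finite almost everywhere.
Suppose that $B^nx\ge\lambda^nx$ with $0\ne x\in X_+$. Since $x\le\alpha v$ for some $\alpha$,
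we have $\lambda^{nk}x\le\alpha\mu^{nk}v$ for all $k$, and so $\lambda\le\mu$. Thus
\[
\br_{cw}(B)\le\inf_pCW_p=e^{\Lambda(0)}.
\]
If $0<\lambda<e^{\Lambda(0)}$, Theorem \ref{th:main}(b) provides $n$ with
$B^nu_0\ge\lambda^nu_0$. As in \cite{AGN,Thi}, the element
$x=\max_{0\le k<n}\lambda^{-k}B^ku_0$ of $X_+$ satisfies $Bx\ge\lambda x$. So
$cw(B)\ge e^{\Lambda(0)}$.

By (I), $\sup_j[B^nx]_j\le\|B^nx\|\le c^{-2}\sup_j[B^nx]_j$ for $n\ge\nu$. Theorem
\ref{th:main}(b) and (c) now give $\br_o(B)=\cR$.

By (A1), $\br_+(B)=\lim\|B^n1\|^{1/n}$. If $\lambda>\br_+(B)$, choose $n$ with
$B^n1\le\lambda^n$. Then $v=\min_{l\le k<l+n}\lambda^{-k}B^k1$ is a bounded upper eigenvector
for $\lambda$. By (A4), it is bounded away from zero if $l$ is large. So $CW_0\le\br_+(B)$.

Finally, let the habitat be periodic and $\lambda>CW_0$. Take $w$ from Proposition
\ref{pr:per}. By (I), $\sigma_0(w)<\infty$ and
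$\|B^{n+\nu}1\|\le c^{-1}\lambda^n\sigma_0(w)/[w]_0$. So $\br_+(B)\le\lambda$.
\end{proof}

\section{Regulated orbits}

\begin{proof}[Proof of Theorem \ref{th:spread}]
Fix $\epsilon$ and $\delta$ as in \eqref{eq:reg}. Since $B1\le C$, induction gives
\[
x_{t+N}\ge(1-\epsilon)^NB^N(x_t\wedge\delta C^{-N})
\]
for all large $t$ and all $N\in\N$. By (A3), we can fix a large $t_0$ and some $i_0$ with
$[x_{t_0}]_{i_0}>0$. For $t\ge t_0$,
\begin{equation}\label{eq:step}
[x_{t+N}]_j\ge(1-\epsilon)^N\,[B^Nu_i]_j\,\min\{[x_t]_i,\ \delta C^{-N}\}.
\end{equation}

(a) The upper estimate follows from boundedness and $x_n\le B^nx_0$. For the lower one,
fix $q\in\N$ and divide the segment from $(t_0,i_0)$ to $(n,j_n)$ into $q$ equal parts, with
endpoints rounded to the lattice. By Proposition \ref{pr:shape}, the process
\eqref{eq:a} has the value $n\Lambda(\xi)/q+o(n)$ on each part. Let $\beta_l$ be the limit
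inferior of $\frac1n\ln[x_t]_i$, where $(t,i)$ is the $l$th endpoint. Then $\beta_0=0$ and, by
\eqref{eq:step},
\[
\beta_{l+1}\ge\min\Big\{\beta_l,-\frac{\ln C}{q}\Big\}+\frac{\Lambda(\xi)+\ln(1-\epsilon)}{q}.
\]
So $\beta_q\ge-q^{-1}\ln C+\min\{0,\Lambda(\xi)+\ln(1-\epsilon)\}$. Let $q\to\infty$ and
$\epsilon\to0$.

(b), (c) We have $W=\{\Lambda\ge0\}$. The decay statements and the properties of $W$
follow from Theorem \ref{th:main}. If $\cR>1$, choose $\epsilon$ with $(1-\epsilon)\cR>1$. If
$\|x_n\|\to0$, then $x_{t+n}\ge(1-\epsilon)^nB^nx_t$ for some $t$ and all $n$, which is
unbounded, a contradiction.

(d) In the periodic case, $N$ and $z$ exist by Theorem \ref{th:main}(b). Choose $\epsilon$
such that $\theta=(1-\epsilon)^N\inf_\omega[B^Nu_0]_z>1$, and set $\delta_0=\delta C^{-N}$.
By \eqref{eq:step},
\[
[x_n]_j\ge\min\{\delta_0,\ \theta^k[x_{n-kN}]_{j-kz}\},\qquad n-kN\ge t_0 .
\]
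Let $j_n/n\to\xi\in\breve W$ and $k=\lfloor\eta n\rfloor$. For small $\eta>0$, the velocities
$(j_n-kz)/(n-kN)$ converge to a point of $\breve W$. By (a), the second term in the
minimum is $\theta^ke^{o(n)}$ and tends to infinity. The claim follows from the
compactness of $L$.
\end{proof}

\section{Eigenvectors on lattices}\label{sec:eigen}

In this section and the next, we assume (L). Choose $r\in\N$ such that $(Bx)(y,s)$ depends
only on the values of $x$ within distance $r$ of $y$. Homogeneity and monotonicity have
two consequences. First, $B$ is continuous under pointwise convergence at functions
with values in $(0,\infty)$. Second, if $f:\Z^d\to\R$ has Lipschitz constant $\epsilon$, then
\begin{equation}\label{eq:tilt}
e^{-r\epsilon}e^fBx\le B(e^fx)\le e^{r\epsilon}e^fBx .
\end{equation}

If $Bv\le\lambda v$, then $\sigma_i(v)\le c^{-1}\lambda^\nu[v]_i$ by (I), and
$[v]_i[B^nu_i]_j\le\lambda^n[v]_j$. With (A4), we obtain the Harnack inequality
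\begin{equation}\label{eq:har}
v(y,s)\le e^\kappa v(y',s'),\qquad|y-y'|\le1,\quad s,s'\in S,
\end{equation}
where $\kappa>0$ depends on $\lambda$, but not on $v$ or $\omega$.

\begin{lemma}\label{le:tilt}
Let $Bv\le\lambda v$, where $v$ has decay rate $q$. For $p\in\R^d$ and
$\mu>\lambda e^{r|p-q|}$ there is a finite $v'\ge e_p$ with $Bv'\le\mu v'$. In particular,
\eqref{eq:incl} holds. If $Bv=\lambda v$, then $cw_q=CW_q=\lambda$.
\end{lemma}

\begin{proof}
By \eqref{eq:har}, $\ln v(y,s)=-q\cdot y+o(|y|)$ for each $s$. By \eqref{eq:tilt}, a multiple
of $e^{(|p-q|+\epsilon)|y|}v$ serves as $v'$ if $\epsilon>0$ is small. Since
$B^ne_p\le\mu^nv'$, the choice $q=p$ gives the last inequality in \eqref{eq:incl}. The
first one follows from the definition of $cw_p$. If $Bv=\lambda v$, small multiples of
$e^{-\epsilon|y|}v$ show that $cw_q\ge\lambda\ge CW_q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:eigen}]
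By Theorem \ref{th:radii}, there is almost surely an upper eigenvector $v$ for $\lambda$
that has a decay rate. Iterating $x\mapsto u_i\vee\lambda^{-1}Bx$ from $0$ gives an increasing
sequence. Its limit $v^i$ is the smallest upper eigenvector for $\lambda$ above $u_i$, and
\[
v^i=u_i\vee\lambda^{-1}Bv^i,\qquad v^i\le v/[v]_i .
\]
So $[v^i]_i=1$, and $Bv^i=\lambda v^i$ away from the site $i$. By minimality,
$v^i\ge[v^i]_j\,v^j$. Together with \eqref{eq:har}, this shows that $a(i,j)=\ln[v^i]_j$
satisfies (S1)--(S3) with $D=d$ and $\cC=\R^d$. Let $\Phi$ be the function from Proposition
\ref{pr:shape}. Then $-\Phi$ is the support function of the nonempty compact convex set
\[
P_\lambda=\{p;\ \Phi(z)\le-p\cdot z\text{ for all }z\in\R^d\}.
\]
Since $v^0\le v/[v]_0$ for every $v$ as above, the decay rates of all upper eigenvectors
for $\lambda$ lie in $P_\lambda$.

Let $p$ be an exposed point of $P_\lambda$. Then $\Phi$ is differentiable with gradient $-p$
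at some $\gamma\ne0$ \cite[\S25]{Roc}. By Proposition \ref{pr:flat}, with positive
probability there are sites $i_R$ with $|i_R|\to\infty$ such that
$w_R=v^{i_R}/[v^{i_R}]_0$ satisfies
\[
\big|\ln[w_R]_j+p\cdot j\big|\le\chi(|j|),\qquad|j|\le R .
\]
By \eqref{eq:har}, a subsequence converges pointwise. Its limit $w$ has decay rate $p$
and satisfies $Bw=\lambda w$. The existence of such a $w$ is invariant under translations,
so it holds almost surely.

Apply this to a countable dense set of exposed points. By Straszewicz's theorem
\cite[\S18]{Roc}, their closed convex hull is $P_\lambda$. This proves the first assertion,
and the second is in Lemma \ref{le:tilt}.

Almost surely, the first assertion holds for all rational $\lambda>cw(B)$. If such a
$\lambda$ exceeds $CW_p$, then $p\in P_\lambda$. So $\ln\lambda-p\cdot\xi$ is at least the infimum of
$H(q)-q\cdot\xi$ over the decay rates $q$ of eigenvectors. This gives the last assertion.
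\end{proof}

\section{Equality of the lower and upper bounds}

\begin{proof}[Proof of Theorem \ref{th:one}]
By \eqref{eq:tilt}, $cw_p$ and $CW_p$ are continuous in $p$, so it suffices to consider a
fixed $p$. The map $x\mapsto e_{-p}B(e_px)$ satisfies the same assumptions as $B$. So we can
take $p=0$. Fix a type $1\in S$.

{\em Step 1: reformulation.}
Let $\bar\lambda$ be the infimum of those $\lambda$ that have a finite upper eigenvector
$v\ge1$. Such a $v$ exists if and only if the iterates of $1$ under
$x\mapsto1\vee\lambda^{-1}Bx$ have a finite limit. Similarly, a solution of $Bv\ge\lambda v$ with
$0<v\le1$ exists if and only if the iterates of $1$ under $x\mapsto1\wedge\lambda^{-1}Bx$ have
a strictly positive limit. So $\bar\lambda$ and $cw_0$ are measurable and translation
invariant, hence almost surely constant.

For $\lambda>\bar\lambda$, the first limit is a finite stationary upper eigenvector. By Lemma
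\ref{le:gaps} and \eqref{eq:har}, it has decay rate $0$. With Lemma \ref{le:tilt}, this
gives $\bar\lambda=CW_0$.

Suppose that $cw_0<\bar\lambda$. Choose $\lambda$ and $\epsilon>0$ with
\[
cw_0<e^{-\epsilon}\lambda<\lambda<\bar\lambda .
\]

{\em Step 2: a problem with two obstacles.}
For $k\ge2$, iteration from $1$ gives a stationary solution $V_k$ of
\[
V_k=(1\vee\lambda^{-1}BV_k)\wedge k .
\]
We have $BV_k\ge\lambda V_k$ where $V_k>1$, and $BV_k\le\lambda V_k$ where $V_k<k$. Further,
$BV_k\le\max\{\lambda,C\}V_k$ everywhere. So all $V_k$ satisfy \eqref{eq:har} with one
constant $\kappa$.

Call $y$ a {\em contact site} if $V_k(y,s)\in\{1,k\}$ for some $s$. We claim that
\begin{equation}\label{eq:contact}
\P(0\text{ is a contact site of }V_k)\to0,\qquad k\to\infty.
\end{equation}
Otherwise, with positive probability, $0$ is a contact site for infinitely many $k$.
If infinitely many of these contacts are with $k$, a subsequence of $V_k/k$ converges
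pointwise to some $v$ with $0<v\le1$. By \eqref{eq:har}, along this subsequence $V_k>1$
eventually at each point. So $Bv\ge\lambda v$, which contradicts $cw_0<\lambda$. If infinitely
many contacts are with $1$, a subsequence of $V_k$ converges in the same way to a finite
$v\ge1$ with $Bv\le\lambda v$. This contradicts $\lambda<\bar\lambda$.

{\em Step 3: a limit measure.}
Let $\cV$ be the compact metric space of positive functions $w$ that satisfy
\eqref{eq:har} and $w(0,1)=1$, with pointwise convergence. Let $\mu_k$ be the law of
$(\omega,w_k)$ on $\Omega\times\cV$, where $w_k=V_k/V_k(0,1)$. It is invariant under
\[
\Theta(\omega,w)=\big(\tau_1\omega,\ T_{-1}w/w(1,1)\big).
\]
All $\mu_k$ have the first marginal $\P$. By weak$^*$ compactness in the dual of
$L^1(\Omega;C(\cV))$, we can pass to a subsequence that converges to a probability measure
$\mu$. The test functions for this convergence include all bounded functions that are
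measurable in $\omega$ and continuous in $w$. So $\mu$ is $\Theta$-invariant. Testing with
$|(B_\omega w-\lambda w)(0,s)|$ and using \eqref{eq:contact} and invariance shows that
$B_\omega w=\lambda w$ holds $\mu$-almost everywhere.

By Birkhoff's theorem, $\mu$-almost everywhere, $y^{-1}\ln w(y,1)$ has one limit
$q(\omega,w)$ as $y\to\pm\infty$. Lemma \ref{le:tilt} implies
$\bar\lambda\le\lambda e^{r|q|}$. So there is a constant $q_0>0$ with $|q|>q_0$ almost
everywhere.

Let $N>r$ be an integer. Call $(\omega,w)$ {\em rising} if $\ln w(N,1)>q_0N$ and there is
some $v\in\cV$, bounded on the negative half-line, with
\[
B_\omega v=\lambda v,\qquad|\ln v-\ln w|<\epsilon\ \text{ on }[-r,r]\times S .
\]
Call it {\em falling} if $\ln w(N,1)<-q_0N$ and there is such a $v$ that is bounded on the
positive half-line instead. Let $G_N$ be the set of rising or falling pairs.

The infimum of $\max_{[-r,r]\times S}|\ln v-\ln w|$ over either class of eigenvectors is
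continuous in $w$. It is measurable in $\omega$ by the measurable projection theorem.
So the indicator of $G_N$ is an increasing limit of test functions, and
$\liminf_k\mu_k(G_N)\ge\mu(G_N)$. The choice $v=w$ shows that $\mu(G_N)\to1$ as $N\to\infty$.

{\em Step 4: a rise followed by a fall.}
For $l\in\Z$, consider the block $[lN,(l+1)N]$. Call it rising or falling if it contains
no contact site and $\Theta^{lN}(\omega,w_k)$ is rising or falling, respectively. Otherwise
call it {\em bad}. Choose $\vartheta\in(0,1)$ with
\[
(1-\vartheta)q_0-\vartheta\kappa\ge q_0/2,\qquad(\vartheta^{-1}-1)q_0/2>2\kappa .
\]
By Step 3 and \eqref{eq:contact}, we can choose $N$ and then $k$ such that a block is bad
with probability less than $\vartheta/2$. By the maximal ergodic inequality, the following
has positive probability: for every $l\ge1$, at most $\vartheta l$ of the blocks
$0,\dots,l-1$ are bad, and at most $\vartheta l$ of the blocks $0,\dots,1-l$ are bad. On this
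event, block $0$ is not bad.

Suppose that it is rising. As long as none of the blocks $0,\dots,l-1$ is falling,
\[
\ln V_k(lN,1)\ge lN\big((1-\vartheta)q_0-\vartheta\kappa\big)\ge lNq_0/2 .
\]
Since $V_k\le k$, there is a first falling block $l^*\ge1$. A bad block $l$ with $0<l<l^*$
has $l\ge\vartheta^{-1}-1$. On it, $\ln V_k\ge lNq_0/2-2\kappa N>0$ for all types. The other
blocks contain no contact sites. So $V_k>1$ on $[0,l^*N]\times S$.

If block $0$ is falling, the same argument to the left, started at the site $N$, finds a
rising block $-l^*$ such that $V_k>1$ on $[-l^*N,0]\times S$.

{\em Step 5: joining.}
In either case we have sites $i$ and $i'\ge i+N$ with $BV_k\ge\lambda V_k$ on
$[i,i']\times S$. We also have strictly positive eigenvectors $v$ and $v'$ for $\lambda$ that
are bounded on the left and on the right, respectively. After scaling, they differ
from $V_k$ by at most a factor $e^{\epsilon}$ within distance $r$ of $i$ and $i'$,
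respectively. Set
\[
x=v\ \text{ for }y<i,\qquad x=V_k\ \text{ for }i\le y\le i',\qquad x=v'\ \text{ for }y>i' .
\]
Within distance $r$ of any site $y$, the function $x$ is at least $e^{-\epsilon}$ times the
function that defines it at $y$. Hence $Bx\ge e^{-\epsilon}\lambda x$. Since $x$ is bounded
and strictly positive, $cw_0\ge e^{-\epsilon}\lambda$ with positive probability, a
contradiction.
\end{proof}

The next example adapts the mechanism of \cite{Zil}.

\begin{example}\label{ex:two}
Let $E=\Z^2$, with one type. Let $\alpha_k,\alpha_k'$, $k\in\Z$, be independent and uniformly
distributed on $[0,1]$. Set $\zeta(y)=1$ if $\alpha_{y_2}>\alpha'_{y_1}$ and $\zeta(y)=-1$
otherwise. With $0\cdot\infty=0$, define
\begin{align*}
(Ax)(y)&=\Big(\max_{|l|\le1}x(y_1,y_2+l)\cdot\min_{|l|\le1}x(y_1+l,y_2)\Big)^{1/2},\\
(Bx)(y)&=e^{\zeta(y)}\max\Big\{(Ax)(y),\ e^{-6}\max_{|y'-y|\le1}x(y')\Big\}.
\end{align*}
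The habitat is ergodic, and (A1)--(A4) and (L) hold with
$K=\{|\xi_1|+|\xi_2|\le1\}$.

Suppose that $\alpha_k>\alpha_i'$ for all $|i|\le n$. Then $x(y)=e^{-4|y_2-k|}\le1$ satisfies
$Bx\ge ex$ where $|y_1|\le n$, and so $(B^n1)(0)\ge e^{n-4|k|}$. The probability that such a
$k$ exists with $|k|\le\eta n$ tends to $\eta/(1+\eta)$. By the Hewitt-Savage zero-one law,
for each $\eta>0$ this almost surely happens for infinitely many $n$.

If $\alpha_k'>\alpha_i$ for all $|i|\le n$, then $x(y)=e^{4|y_1-k|}\ge1$ satisfies
$Bx\le e^{-1}x$ where $|y_2|\le n$, and the same reasoning applies. Almost surely, therefore,
\[
cw_0\le\liminf_n\,(B^n1)(0)^{1/n}\le e^{-1}<e\le\limsup_n\,(B^n1)(0)^{1/n}\le CW_0 .
\]
So a uniform population has no local growth rate, although Theorems \ref{th:main} and
\ref{th:eigen} apply.
\end{example}

\section{Application to two-sex invasions}\label{sec:model}

We add dispersal to the introductory two-sex model of \cite{Thi}. Let $E=\R^d$ and
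$S=\{f,m\}$, and let $M(x)=(1/x_f+1/x_m)^{-1}$ be the density of matings. Define
\begin{equation}\label{eq:model}
(Bx)_s=a_s*x_s+b_s*M(x),\qquad s\in\{f,m\}.
\end{equation}
The nonnegative measures $a_s$ have mass less than one and describe survival and movement
of adults. The continuous strictly positive functions $b_s$ describe production and
dispersal of offspring. We assume that
\[
\hat a_s=\int e^{p\cdot z}a_s(dz),\qquad\hat b_s=\int e^{p\cdot z}b_s(z)\,dz
\]
are finite for $p$ near $0$. Then (A1)--(A4) hold with $K=\R^d$ and $\nu=1$. They still hold
if each term is multiplied by a stationary random field that is bounded above and away
from zero.

We compute $CW_p$ for \eqref{eq:model}. In Proposition \ref{pr:per}, each component of $w$
can be replaced by its essential infimum. After scaling, $w=(1/t,1/(1-t))$ with
$t\in[0,1]$. The conditions on $\lambda$ are
\[
\lambda\ge\hat a_f+t\,\hat b_f\ \text{ if }t>0,\qquad
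\lambda\ge\hat a_m+(1-t)\hat b_m\ \text{ if }t<1.
\]
Minimizing over $t$ gives
\begin{equation}\label{eq:two-sex}
CW_p=\min\Big\{\hat a_f+\hat b_f,\ \ \hat a_m+\hat b_m,\ \
\frac{\hat b_f\hat b_m+\hat a_f\hat b_m+\hat a_m\hat b_f}{\hat b_f+\hat b_m}\Big\},
\end{equation}
where the third term is omitted if one of the transforms is infinite. For $p=0$, the
third term is the two-sex eigenvalue found in \cite{Thi}. The first two terms come from
upper eigenvectors in which one sex is infinitely abundant.

For density dependence, let $G:[0,\infty)\to(0,1]$ be continuous with $G(0)=1$ and $zG(z)$
bounded. Replace $M$ in \eqref{eq:model} by $MG(M)$. Since $M(x\wedge\delta)\le M(x)\wedge\delta$,
the orbit of every founder population is regulated. So Theorem \ref{th:spread} applies,
with $\cR$ and $W$ determined by \eqref{eq:R} and \eqref{eq:two-sex}.

For nonoverlapping generations, $a_f=a_m=0$, we can also use $MG(x_f+x_m)$. For $n\ge1$, the
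components of $x_n$ are then $b_f*g_n$ and $b_m*g_n$ with uniformly bounded $g_n\ge0$.
If their sum exceeds $\eta$ at $y$, then $g_n$ has mass at least $\eta'$ in a ball of radius $R$
around $y$, where $\eta'>0$ and $R$ do not depend on $n$ or $y$. Both components are then
bounded away from zero at $y$. At all other points, $G\ge1-\epsilon$ if $\eta$ is small. This
gives \eqref{eq:reg}.

In this case, if $d=1$ and $\cR>1$, the right endpoint of $W$ is
\[
c^*=\inf_{p>0}\ \frac1p\,\ln\frac{1}{1/\hat b_f(p)+1/\hat b_m(p)} .
\]
Up to notation, this is the invasion speed proposed in \cite{MSIN}. If both kernels are
even, then $CW_p\ge CW_0$ for all $p$, and $\cR=CW_0$ is the growth factor of the nonspatial
model. If the sexes drift apart, $\cR$ can be smaller.

\begin{example}\label{ex:three}
Let $E=\R$ and let $x$ be the density of couples. Let $k_\pm$ be the normal densities with
variance $1$ and means $b\pm\mu$, where $b,\mu\ge0$. For $\beta>0$, set
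\[
Bx=\beta\min\{k_+*x,\ k_-*x\}.
\]
Then (A1)--(A4) and (I) hold, and
\[
H(p)=\ln\beta+\frac{p^2}2+bp-\mu|p|,\qquad
\Lambda(\xi)=\ln\beta-\frac{(|\xi-b|+\mu)^2}2 .
\]
By Theorem \ref{th:radii},
\[
cw(B)=\beta e^{-(b+\mu)^2/2},\qquad\br_o(B)=\beta e^{-\mu^2/2},\qquad\br_+(B)=\beta .
\]
If $1<\beta<e^{\mu^2/2}$, a uniform population grows exponentially, while every founder
population dies out. A drift $b$ common to both sexes does not affect the threshold,
whereas any relative drift $\mu>0$ lowers $\br_o(B)$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AGN} M. Akian, S. Gaubert, R.D. Nussbaum, A Collatz-Wielandt characterization of
the spectral radius of order-preserving homogeneous maps on cones, arXiv:1112.5968.

\bibitem{AC} S. Armstrong, P. Cardaliaguet, Stochastic homogenization of quasilinear
Hamilton-Jacobi equations and geometric motions, J. Eur. Math. Soc. 20 (2018).

\bibitem{AS} S. Armstrong, P.E. Souganidis, Stochastic homogenization of Hamilton-Jacobi
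and degenerate Bellman equations in unbounded environments, J. Math. Pures Appl. 97 (2012).

\bibitem{ATY} S. Armstrong, H.V. Tran, Y. Yu, Stochastic homogenization of nonconvex
Hamilton-Jacobi equations in one space dimension, J. Differential Equations 261 (2016).

\bibitem{BE} M. Bardi, L.C. Evans, On Hopf's formulas for solutions of Hamilton-Jacobi
equations, Nonlinear Anal. 8 (1984).

\bibitem{BN} H. Berestycki, G. Nadin, Asymptotic spreading for general heterogeneous
Fisher-KPP type equations, Mem. Amer. Math. Soc. 280 (2022).

\bibitem{CS} P. Cardaliaguet, P.E. Souganidis, On the existence of correctors for the
stochastic homogenization of viscous Hamilton-Jacobi equations, C. R. Math. 355 (2017).

\bibitem{DH} M. Damron, J. Hanson, Busemann functions and infinite geodesics in
two-dimensional first-passage percolation, Comm. Math. Phys. 325 (2014).

\bibitem{DKY} A. Davini, E. Kosygina, A. Yilmaz, Stochastic homogenization of nonconvex
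viscous Hamilton-Jacobi equations in one space dimension, Comm. Partial Differential
Equations 49 (2024).

\bibitem{Gao} H. Gao, Random homogenization of coercive Hamilton-Jacobi equations in 1d,
Calc. Var. Partial Differential Equations 55 (2016).

\bibitem{GF} J. G\"artner, M.I. Freidlin, On the propagation of concentration waves in
periodic and random media, Soviet Math. Dokl. 20 (1979).

\bibitem{GK} S. Gou\"ezel, A. Karlsson, Subadditive and multiplicative ergodic theorems,
J. Eur. Math. Soc. 22 (2020).

\bibitem{Gri} G. Gripenberg, On the definition of the cone spectral radius,
Proc. Amer. Math. Soc. 143 (2015).

\bibitem{JT} W. Jin, H.R. Thieme, An extinction/persistence threshold for sexually
reproducing populations: the cone spectral radius, Discrete Contin. Dyn. Syst. B 21 (2016).

\bibitem{KM} A. Karlsson, G.A. Margulis, A multiplicative ergodic theorem and nonpositively
curved spaces, Comm. Math. Phys. 208 (1999).

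\bibitem{KRV} E. Kosygina, F. Rezakhanlou, S.R.S. Varadhan, Stochastic homogenization of
Hamilton-Jacobi-Bellman equations, Comm. Pure Appl. Math. 59 (2006).

\bibitem{Kre} U. Krengel, Ergodic Theorems, de Gruyter, Berlin, 1985.

\bibitem{LS} P.-L. Lions, P.E. Souganidis, Stochastic homogenization of Hamilton-Jacobi and
``viscous''-Hamilton-Jacobi equations with convex nonlinearities, revisited,
Commun. Math. Sci. 8 (2010).

\bibitem{Lui} R. Lui, Biological growth and spread modeled by systems of recursions I,
Math. Biosci. 93 (1989).

\bibitem{MSIN} T.E.X. Miller, A.K. Shaw, B.D. Inouye, M.G. Neubert, Sex-biased dispersal and
the speed of two-sex invasions, Amer. Nat. 177 (2011).

\bibitem{Roc} R.T. Rockafellar, Convex Analysis, Princeton University Press, 1970.

\bibitem{Thi} H.R. Thieme, Comparison of spectral radii and Collatz-Wielandt numbers for
homogeneous maps, and other applications of the monotone companion norm on ordered normed
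vector spaces, arXiv:1406.6657.

\bibitem{Thi24} H.R. Thieme, Discrete-Time Dynamics of Structured Populations and
Homogeneous Order-Preserving Operators, Amer. Math. Soc., Providence, 2024.

\bibitem{Var} S.R.S. Varadhan, Large deviations for random walks in a random environment,
Comm. Pure Appl. Math. 56 (2003).

\bibitem{W82} H.F. Weinberger, Long-time behavior of a class of biological models,
SIAM J. Math. Anal. 13 (1982).

\bibitem{W02} H.F. Weinberger, On spreading speeds and traveling waves for growth and
migration models in a periodic habitat, J. Math. Biol. 45 (2002).

\bibitem{ZZ} L. Zhang, X.-Q. Zhao, The Collatz-Wielandt spectral theory for order-preserving
homogeneous systems with nonlocal dispersal, arXiv:2612.02914.

\bibitem{Zil} B. Ziliotto, Stochastic homogenization of nonconvex Hamilton-Jacobi equations:
a counterexample, Comm. Pure Appl. Math. 70 (2017).

\end{thebibliography}
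\end{document}
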